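\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{prop}{section}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\title[On Incomplete Closed Lorentzian Einstein Manifolds]{On Geodesically Incomplete Closed Lorentzian Einstein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

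\begin{document}

\begin{abstract}
In this paper, we study whether the Einstein equation forces a closed Lorentzian manifold to be geodesically complete, as constant curvature does by theorems of Carri\`ere and Klingler. We show that \emph{it does not, already in dimension four}, the first dimension in which the two conditions differ. For every cocompact lattice $\Gamma$ of $\SL(2,\bR)$, we construct infinitely many real-analytic Lorentzian metrics with $\Ric=-\frac14 g$ on $S^1\times\Gamma\backslash\SL(2,\bR)$, each of which has incomplete timelike, null and spacelike geodesics. Although every scalar curvature invariant is bounded, these geodesics end in a curvature singularity, so they cannot be continued in any extension of the universal cover. As an application, we obtain incomplete closed Lorentzian Einstein manifolds in every dimension $n\geq 6$.
\end{abstract}
\maketitle

\section{Introduction}

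Deciding which geometric conditions make a closed Lorentzian manifold geodesically complete is a basic problem of global Lorentzian geometry. In Riemannian signature compactness is enough. In Lorentzian signature it is not, as the Clifton--Pohl torus shows \cite{ONeill}, because the velocity of a geodesic can become infinite in finite time while its length stays constant. The examples of this kind are not solutions of the vacuum equations of general relativity, and it is natural to ask whether those equations rule the phenomenon out.

\begin{defn}
A Lorentzian manifold $(M,g)$, of signature $(-,+,\dots,+)$, is called Einstein if
\begin{equation}\label{einstein}
\Ric=\lambda g
\end{equation}
for a constant $\lambda\in\bR$. It is called closed if it is compact and has no boundary.
\end{defn}

\begin{defn}
A maximal geodesic is incomplete if its affine parameter does not range over all of $\bR$. We call $(M,g)$ complete if it has no incomplete geodesic.
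\end{defn}

Many sufficient conditions for completeness are known. In \cite{Carriere}, Carri\`ere proved that closed flat Lorentzian manifolds are complete, and in \cite{Klingler}, Klingler extended this to every constant curvature. Marsden proved completeness for compact homogeneous spaces \cite{Marsden}, and Romero--S\'anchez proved it in the presence of a timelike conformal Killing field \cite{RS}. More recently, Leistner--Schliebner \cite{LS} treated compact pp-waves, and Mehidi--Zeghib \cite{MZ} treated all closed manifolds with a parallel null vector field. In the other direction, Guediri--Lafontaine \cite{GL} found incomplete left-invariant metrics on $\SL(2,\bR)$, which descend to its compact quotients (see also \cite{BM}). None of these is Einstein. Indeed, in dimension at most three, \eqref{einstein} implies constant curvature, so every closed Lorentzian Einstein manifold of such a dimension is complete. This leaves the following question: is every closed Lorentzian Einstein manifold complete? To our knowledge, no counterexample was known in any dimension.

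Our main result answers the question in the negative. Throughout, $G$ is a connected Lie group with Lie algebra $\fsl(2,\bR)$, and $\Gamma$ is a discrete cocompact subgroup of $G$.

\begin{thm}\label{thm main}
The closed four-manifold $M=S^1\times \Gamma\backslash G$ admits infinitely many pairwise non-homothetic, real-analytic, time-oriented Lorentzian metrics with $\Ric=-\frac14 g$, each of which has incomplete timelike, null and spacelike geodesics. Timelike and null incompleteness occur both to the future and to the past.
\end{thm}

Since $M$ is compact, all scalar curvature invariants of these metrics are bounded. The incomplete geodesics are trapped in a compact set, as they are in the Taub--NUT spacetime \cite[\S 5.8, \S 8.5]{HE}. In Taub--NUT, however, the curvature stays bounded along such geodesics, and the incompleteness is of the kind that can be cured locally by an extension. Here it cannot.

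\begin{thm}\label{thm singular}
Each incomplete geodesic $\gamma$ constructed in Theorem \ref{thm main} carries a parallel unit spacelike vector field $N$ such that $g(R(\gamma',N)N,\gamma')$ tends to $+\infty$ at the finite endpoint of $\gamma$. In particular, no lift of $\gamma$ can be continued in a $C^2$ extension of the universal cover of $M$.
\end{thm}

When $G=\PSL(2,\bR)$ and $\Gamma$ is the fundamental group of a closed oriented hyperbolic surface $\Sigma$, the quotient $\Gamma\backslash G$ is the unit tangent bundle $T^1\Sigma$. In this case the incompleteness is visible on closed curves.

\begin{thm}\label{thm closed}
Let $M=S^1\times T^1\Sigma$ carry one of the metrics of Theorem \ref{thm main}. For each closed geodesic of $\Sigma$, of length $\ell$, there is a closed null geodesic of $M$ whose projection to $\Sigma$ is freely homotopic to it, and whose velocity is multiplied by $e^{\ell}$ after each circuit.
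\end{thm}

Taking products, we also settle the question in almost all higher dimensions.

\begin{cor}\label{cor dim}
There is an incomplete closed Lorentzian Einstein manifold of dimension $n$ for $n=4$ and for every $n\geq 6$.
\end{cor}

Our metrics are one-parameter families of left-invariant Lorentzian metrics on $G$, periodic in a spacelike parameter. Although an incomplete left-invariant metric on $G$ is never Einstein, it can be a totally geodesic hypersurface of an Einstein manifold, and its incomplete geodesics are then geodesics of the ambient space. The blow-up of geodesics in the hypersurface is the one found by Guediri--Lafontaine, and it requires three distinct metric coefficients with the timelike one in the middle. The main work is to close up the fourth direction while keeping such a hypersurface.

The ordinary differential equations that we meet are those of diagonal Bianchi IX cosmologies \cite{Misner} with a positive cosmological constant, with time replaced by a spacelike coordinate. Periodic orbits of the related system with dust were studied numerically in \cite{OOST}. When two coefficients agree, the equations are solved by the cosmological version of Taub's metric \cite{Taub}, \cite[Chapter 12]{GP}, which is never periodic. One of these solutions runs between two degenerate horizons. We show that a small oscillation of the two equal coefficients turns each horizon into a point of reflection. The proof uses only Gronwall's inequality and a two-dimensional intermediate value theorem.

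\section{Preliminaries}\label{sec prelim}

We first collect the curvature and geodesic equations of left-invariant metrics on $G$, and then reduce \eqref{einstein} to a system of ordinary differential equations.

\subsection{Left-invariant Lorentzian metrics on \texorpdfstring{$\SL(2,\bR)$}{SL(2,R)}}

Fix a basis $E_0,E_1,E_2$ of $\fsl(2,\bR)$ with
\[
[E_0,E_1]=E_2,\qquad [E_2,E_0]=E_1,\qquad [E_1,E_2]=-E_0,
\]
and let $\sigma_0,\sigma_1,\sigma_2$ be the dual left-invariant one-forms. For positive numbers $x_0,x_1,x_2$, consider the Lorentzian metric
\begin{equation}\label{h}
h=-x_0\,\sigma_0^2+x_1\,\sigma_1^2+x_2\,\sigma_2^2 .
\end{equation}
The metric $h$ and the fields $E_i$ descend to $\Gamma\backslash G$. Below, $\{i,j,k\}=\{0,1,2\}$.

\begin{rmk}\label{rmk signs}
Changing the signs of any two of the $E_i$ is an automorphism of $\fsl(2,\bR)$ that preserves $h$. These automorphisms give local isometries of $G$ that fix the identity.
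\end{rmk}

\begin{lemma}\label{lemma ricci}
The Ricci operator of $h$ maps $E_i$ to $-r_iE_i$, where
\begin{equation}\label{r}
r_i=\frac{x_i^2-(x_j-x_k)^2}{2x_0x_1x_2}.
\end{equation}
\end{lemma}

\begin{proof}
The complex vectors $E_0,\ \sqrt{-1}\,E_1,\ \sqrt{-1}\,E_2$ satisfy the cyclic bracket relations of $\mathfrak{su}(2)$, and in this basis $-h$ is diagonal with entries $x_0,x_1,x_2$. By \cite[Theorem 4.3]{Milnor}, the Ricci operator of that metric on $\mathfrak{su}(2)$ is diagonal with entries $r_i$. The formula is algebraic, so it holds after complexification. Replacing $-h$ by $h$ preserves the Ricci tensor and changes the sign of the Ricci operator.
\end{proof}

We will use the following consequence of \eqref{r}:
\begin{equation}\label{r difference}
r_i-r_j=\frac{(x_i-x_j)(x_i+x_j-x_k)}{x_0x_1x_2}.
\end{equation}

A curve with velocity $u=\sum u_i(s)E_i$ is a geodesic of $h$ if and only if $\frac{d}{ds}h(u,Y)=h(u,[u,Y])$ for all $Y\in\fsl(2,\bR)$. Taking $Y=E_0,E_1,E_2$ gives the Euler equations
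\begin{equation}\label{euler}
\begin{gathered}
x_0\frac{du_0}{ds}=(x_2-x_1)u_1u_2,\qquad
x_1\frac{du_1}{ds}=(x_2-x_0)u_0u_2,\\
x_2\frac{du_2}{ds}=(x_0-x_1)u_0u_1 .
\end{gathered}
\end{equation}

\subsection{The Einstein equation for a family of left-invariant metrics}

Let $b>0$, $U>0$ and $\delta$ be functions of a real variable $\tau$. We consider the metric
\begin{equation}\label{ansatz}
g=\frac{d\tau^2}{U}-b^2e^{-\delta}\sigma_0^2+b^2e^{\delta}\sigma_1^2+U\sigma_2^2 ,
\end{equation}
so that $x_0=b^2e^{-\delta}$, $x_1=b^2e^{\delta}$ and $x_2=U$. A prime denotes $d/d\tau$, and we set
\[
\beta=\frac{b'}{b},\qquad p=\frac{U\delta'}{2},\qquad \mathcal E=p^2+\sinh^2\delta .
\]
The equations that we need are
\begin{align}
b''&=\frac{1}{4b^3}-\frac{b\,\mathcal E}{U^2},\label{eq b}\\
(b^2U')'&=\frac{b^2}{2}-\frac{U}{b^2}+\frac{4b^2\sinh^2\delta}{U},\label{eq U}\\
p'&=-\frac{\sinh 2\delta}{U}+\frac{\sinh\delta}{b^2}-2\beta p,\label{eq p}
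\end{align}
together with the constraint $\cC=0$, where
\begin{equation}\label{constraint}
\cC=U\beta^2+U'\beta-\frac14+\frac{\cosh\delta}{b^2}-\frac{U}{4b^4}-\frac{\mathcal E}{U}.
\end{equation}

\begin{rmk}
Equation \eqref{eq p} and $\delta'=2p/U$ give
\begin{equation}\label{eq E}
\mathcal E'=\frac{2p\sinh\delta}{b^2}-4\beta p^2,\qquad\text{hence}\qquad |\mathcal E'|\leq\Big(\frac1{b^2}+4|\beta|\Big)\mathcal E .
\end{equation}
The terms containing $1/U$ cancel. So $\mathcal E$ varies slowly even where $U$ is small and $\delta$ oscillates rapidly.
\end{rmk}

\begin{prop}\label{prop reduction}
Suppose $(b,U,\delta)$ solves \eqref{eq b}--\eqref{eq p} on an interval and $\cC=0$ at one point. Then the metric \eqref{ansatz} satisfies $\Ric=-\frac14g$.
\end{prop}

\begin{proof}
We first show that $\cC$ vanishes identically. Equations \eqref{eq b} and \eqref{eq U} read
\[
\beta'=-\beta^2+\frac1{4b^4}-\frac{\mathcal E}{U^2},\qquad
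U''=\frac12-\frac{U}{b^4}-2\beta U'+\frac{4\sinh^2\delta}{U}.
\]
By \eqref{eq E}, we also have $b^{-2}\delta'\sinh\delta-\mathcal E'/U=4\beta p^2/U$. Differentiating \eqref{constraint} and using these three identities, we get
\[
\cC'=\beta\Big(2U\beta'+U''-\frac{2\cosh\delta}{b^2}+\frac{U}{b^4}+\frac{4p^2}{U}\Big)=-2\beta\,\cC .
\]
Hence $\cC\equiv0$.

Now write $g=dt^2+h_t$, where $dt=d\tau/\sqrt U$, and let a dot denote $d/dt$. The shape operator $L$ of the slices is diagonal, with entries $L_i=\dot x_i/(2x_i)$. Put $H=\tr L$. By Remark \ref{rmk signs}, the Ricci tensor of $g$ is diagonal in the frame $\partial_t,E_0,E_1,E_2$. By the Gauss and Riccati equations and Lemma \ref{lemma ricci}, the equation $\Ric=-\frac14g$ is then equivalent to
\begin{equation}\label{tangential}
\dot L_i+HL_i=\frac14-r_i\quad (i=0,1,2),\qquad \sum_i(\dot L_i+L_i^2)=\frac14 .
\end{equation}
Given the first three equations, the fourth is equivalent to
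\begin{equation}\label{hamiltonian}
H^2-\sum_iL_i^2=\frac12-\sum_i r_i .
\end{equation}
From \eqref{r} we compute
\begin{gather*}
r_2=\frac{U}{2b^4}-\frac{2\sinh^2\delta}{U},\qquad
r_0+r_1=\frac{2\cosh\delta}{b^2}-\frac{U}{b^4},\\
r_1-r_0=\frac{2\sinh2\delta}{U}-\frac{2\sinh\delta}{b^2}.
\end{gather*}
Since $H^2-\sum L_i^2=2U\beta^2+2U'\beta-2p^2/U$, equation \eqref{hamiltonian} is $\cC=0$.

Finally, $\dot L_i+HL_i=\frac12\cL(\log x_i)$, where $\cL f=b^{-2}(b^2Uf')'$. So in \eqref{tangential}, the equation for $i=2$ is \eqref{eq U}, and the difference of the equations for $i=1$ and $i=0$ is \eqref{eq p}. The average of these last two equations is
\[
U\beta'+2U\beta^2+U'\beta-\frac14+\frac{\cosh\delta}{b^2}-\frac{U}{2b^4}=0 .
\]
Its left-hand side equals $\cC+U\big(b''/b-\frac{1}{4b^4}+\mathcal E/U^2\big)$, which vanishes by \eqref{eq b}.
\end{proof}

\begin{defn}
A turning point of a solution of \eqref{eq b}--\eqref{eq p} is a value of $\tau$ at which $b'=U'=\delta'=0$.
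\end{defn}

The system is autonomous and is invariant under $\tau\mapsto-\tau$. By uniqueness, a solution is even about each of its turning points. Therefore a solution on $[0,T]$ for which $0$ and $T$ are turning points extends to a $2T$-periodic solution on $\bR$.

\begin{lemma}\label{lemma slice}
In the setting of Proposition \ref{prop reduction}, suppose $\tau=0$ is a turning point. Let $S=\{\tau=0\}$ and $N=\partial_t$. Then the following hold along $S$.
\begin{enumerate}[i)]
\item $S$ is totally geodesic, and $N$ is parallel along every curve in $S$.
\item $R(E_i,N)N=(r_i-\frac14)E_i$.
\item $R_{abcd}R^{abcd}\geq 2(r_1-r_0)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L=0$ along $S$, we have $i)$. The Riccati equation gives $R(\cdot,N)N=-\dot L-L^2$, so $ii)$ follows from \eqref{tangential}.

To prove $iii)$, note that the reflection $\tau\mapsto-\tau$ is an isometry. Together with Remark \ref{rmk signs}, this shows that a component of the curvature tensor in the frame $N,E_0,E_1,E_2$ vanishes along $S$ unless it belongs to the sectional curvature of a coordinate plane. Hence $R_{abcd}R^{abcd}$ is four times the sum of the squares of these six sectional curvatures. Two of them are $r_0-\frac14$ and $r_1-\frac14$, by $ii)$.
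\end{proof}

We also use the Poincar\'e--Miranda theorem in two variables.

\begin{thm}\cite{Kulpa}\label{miranda}
Let $F_1,F_2$ be continuous real functions on a closed rectangle. Suppose $F_1$ is positive on one vertical side and negative on the other, and $F_2$ is positive on one horizontal side and negative on the other. Then $F_1$ and $F_2$ have a common zero.
\end{thm}

\section{Construction of periodic Einstein metrics}\label{sec periodic}

We look for solutions with two turning points. We start at a turning point where $U$ and $\delta$ are both small, and we compare the solution with an explicit one for which $\delta=0$.

For $q\in[1,2]$, put $a=(1+q^2)/16$ and
\begin{equation}\label{taub}
B=4-q\tau+a\tau^2,\qquad P=\tau^2-\frac{q}{6}\tau^3+\frac{a}{12}\tau^4,\qquad b_q=\sqrt B,\qquad U_q=\frac PB .
\end{equation}
These are the Taub solutions for which $U$ has a double zero at $\tau=0$.

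\begin{lemma}\label{lemma taub}
For $q\in[1,2]$, the following hold.
\begin{enumerate}[i)]
\item $b_q''=1/(4b_q^3)$ and $(b_q^2U_q')'=b_q^2/2-U_q/b_q^2$, with $b_q(0)=2$, $b_q'(0)=-q/4$ and $U_q(0)=U_q'(0)=0$.
\item On $[0,\frac92]$, we have $2/\sqrt5\leq b_q\leq2$, $|b_q'|\leq\sqrt5/4$ and $U_q\geq\tau^2/150$.
\item The only zero of $b_q'$ is $T_q=8q/(1+q^2)\in[\frac{16}5,4]$, and
\[
U_q'(T_q)=\frac{T_q}{6}\,(3-q^2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomials in \eqref{taub} satisfy
\[
B'^2+1=4aB,\qquad P''=B-2,\qquad P'B'-2aP=\tfrac12B^2-2B .
\]
The first identity gives the equation for $b_q$. Using all three, we get
\[
(BU_q')'+\frac{U_q}{B}=P''-\frac{P'B'-2aP}{B}=\frac B2 .
\]
This proves $i)$.

The minimum of $B$ is attained at $T_q$ and equals $4/(1+q^2)$. Moreover, $B\leq4$ on $[0,2T_q]$, which contains $[0,\frac92]$, and $b_q'^2=a-1/(4B)\leq\frac5{16}$. Next,
\[
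\frac{P}{\tau^2}=1-\frac{q\tau}6+\frac{(1+q^2)\tau^2}{192}
\]
has $q$-derivative $\tau(q\tau-16)/96$, which is non-positive in our range. It is therefore at least its value at $q=2$, namely $(24-5\tau)(8-\tau)/192$. On $[0,\frac92]$ this is at least $7/256$. Since $7/1024>1/150$, we obtain $ii)$.

To prove $iii)$, use $B'(T_q)=0$ to write $U_q'(T_q)=P'(T_q)/B(T_q)$, and substitute.
\end{proof}

\begin{rmk}
For $q=\sqrt3$, we have $P=\tau^2(\tau-4\sqrt3)^2/48$. So $U_q$ has two double zeros, which correspond to degenerate horizons. The interval between them is symmetric about $T_q$, but $b_q'$ does not vanish at its ends. The last term of \eqref{eq b} will supply the jump in $b'$ that is needed to reflect the solution there.
\end{rmk}

For $q\in[1,2]$ and small $\eps>0$, let $(b,U,\delta)$ be the solution of \eqref{eq b}--\eqref{eq p} for which $\tau=0$ is a turning point and
\begin{equation}\label{data}
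U(0)=\eps^2,\qquad \sinh^2\delta(0)=\frac{q\eps^3}{4\pi},\qquad \delta(0)>0,
\end{equation}
while $b(0)^2$ is the larger root $y$ of
\begin{equation}\label{root}
\Big(1+\frac{q\eps}{\pi}\Big)y^2-4y\cosh\delta(0)+\eps^2=0 .
\end{equation}
Equation \eqref{root} says exactly that $\cC(0)=0$. The initial data depend continuously on $(q,\eps)$, and $b(0)=2+O(\eps)$. In this section, the constants $C$ and those implied by $O(\cdot)$ are independent of $q$, $\tau$ and small $\eps$.

\begin{prop}\label{prop limit}
For all sufficiently small $\eps>0$, the solution exists on $[0,\frac92]$, with $b>0$ and $U>0$. On this interval, $\beta=O(1)$, $0<\mathcal E=O(\eps^3)$, and
\[
b-b_q=O(\eps),\qquad U-U_q=O(\eps),\qquad U'-U_q'=O(\eps).
\]
Moreover, $U\leq 2\eps^2$ on $[0,\eps]$, and $b'-b_q'=O(\eps)$ on $[1,\frac92]$.
\end{prop}

\begin{proof}
Let $\tau_*$ be the supremum of those $\tau_1\leq\frac92$ such that the solution exists on $[0,\tau_1]$ and satisfies there
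\begin{equation}\label{bootstrap}
\frac12\leq b\leq3,\qquad |b'|\leq2,\qquad U\geq\frac{\eps^2+\tau^2}{200}.
\end{equation}
These inequalities are strict at $\tau=0$, so $\tau_*>0$. We derive all the estimates on $[0,\tau_*)$, and then show that $\tau_*=\frac92$.

\emph{Step 1: the estimate for $\mathcal E$.} By \eqref{eq E} and \eqref{bootstrap}, we have $|\mathcal E'|\leq C\mathcal E$. Hence $\mathcal E>0$ and
\begin{equation}\label{E estimate}
\mathcal E=\frac{q\eps^3}{4\pi}\big(1+O(\tau)\big),\qquad \frac{\sinh^2\delta}{U}=O(\eps).
\end{equation}

\emph{Step 2: the shape of $U$ near $\tau=0$.} By \eqref{E estimate}, equation \eqref{eq U} becomes
\begin{equation}\label{U linear}
(b^2U')'+\frac{U}{b^2}=\frac{b^2}{2}+O(\eps).
\end{equation}
This is a linear first-order system for $(U,b^2U')$ with bounded coefficients. So $U$ and $U'$ are bounded, and hence so is
\[
U''=\frac12-\frac U{b^4}-2\beta U'+O(\eps).
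\]
It follows that $U'=O(\tau)$ and $U=O(\eps^2+\tau^2)$, and therefore $U''=\frac12+O(\eps+\tau)$. Put $W=\eps^2+\tau^2/4$. Integrating twice, we obtain
\begin{equation}\label{U inner}
U=W\big(1+O(\eps+\tau)\big).
\end{equation}
Since $U\geq W/200$, this also gives $W^2/U^2=1+O(\eps+\tau)$.

\emph{Step 3: the estimate for $b$.} We have $b=2+O(\eps+\tau)$ by \eqref{bootstrap}. Combining this with the first two steps,
\[
\frac{b\,\mathcal E}{U^2}=\frac{q}{2\pi}\,\frac{\eps^3}{W^2}\big(1+O(\eps+\tau)\big).
\]
The substitution $\tau=\eps\xi$ shows that
\[
\int_0^\infty\frac{\eps^3}{W^2}\,d\tau=\frac\pi2,\qquad \int_0^\infty\frac{\eps^3(\eps+\tau)}{W^2}\,d\tau=O(\eps).
\]
Define
\[
\rho(\xi)=\frac2\pi\int_\xi^\infty\frac{d\zeta}{(1+\zeta^2/4)^2}.
\]
Then $0\leq\rho\leq1$ on $[0,\infty)$, and $\rho(\xi)=O(\xi^{-3})$ as $\xi\to\infty$. Integrating \eqref{eq b} gives
\[
b'(\tau)=-\frac q4+\int_0^\tau\frac{1}{4b^3}+\frac q4\,\rho\Big(\frac\tau\eps\Big)+O(\eps).
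\]
On the other hand, $b_q'(\tau)=-\frac q4+\int_0^\tau 1/(4b_q^3)$ by Lemma \ref{lemma taub}. So the difference $\eta=b-b_q$ satisfies
\[
\Big|\eta'(\tau)-\frac q4\,\rho\Big(\frac\tau\eps\Big)\Big|\leq C\eps+C\int_0^\tau|\eta| .
\]
Since $\eta(0)=O(\eps)$ and $\int_0^\infty\rho(\tau/\eps)\,d\tau=O(\eps)$, we get $|\eta(\tau)|\leq C\eps+C\int_0^\tau|\eta|$. By Gronwall's inequality,
\begin{equation}\label{b estimate}
b-b_q=O(\eps),\qquad b'-b_q'=\frac q4\,\rho\Big(\frac\tau\eps\Big)+O(\eps).
\end{equation}

\emph{Step 4: the estimate for $U$.} The coefficients of the first-order system \eqref{U linear} involve $b$ but not $b'$. By \eqref{b estimate}, its coefficients, source and initial data differ by $O(\eps)$ from those of the system for $(U_q,b_q^2U_q')$. Gronwall's inequality gives
\begin{equation}\label{U estimate}
U-U_q=O(\eps),\qquad U'-U_q'=O(\eps).
\end{equation}

\emph{Step 5: improving \eqref{bootstrap}.} For small $\eps$, Lemma \ref{lemma taub} and \eqref{b estimate} give $\frac34\leq b\leq\frac52$ and $|b'|\leq\frac32$. By \eqref{U inner}, there is $\tau_2>0$, independent of $q$ and small $\eps$, such that $U\geq W/2$ for $\tau\leq\tau_2$. For $\tau\geq\tau_2$, Lemma \ref{lemma taub} and \eqref{U estimate} give $U\geq\tau^2/150-C\eps$. Hence, for small $\eps$, we have $U\geq(\eps^2+\tau^2)/175$ on all of $[0,\tau_*)$.

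For fixed $\eps$, the unknowns $b,b',U,U',\delta,p$ are thus bounded, and $b,U$ stay away from zero. So the solution continues past $\tau_*$, and \eqref{bootstrap} is strict at $\tau_*$. This forces $\tau_*=\frac92$. The last two assertions of the proposition follow from \eqref{U inner} and \eqref{b estimate}.
\end{proof}

We can now choose the parameters so that the solution reaches a second turning point.

\begin{thm}\label{thm periodic}
There are pairs $(q,\eps)$, with $q\in[1,2]$ and $\eps>0$ arbitrarily small, for which the solution with initial data \eqref{data}--\eqref{root} is defined on $\bR$ and is periodic.
\end{thm}

\begin{proof}
Throughout the proof, $(q,\eps)\in[1,2]\times(0,\eps_0]$, with $\eps_0$ sufficiently small. By Proposition \ref{prop limit}, the function $U$ is bounded below on $[1,\frac92]$ by a positive constant. So on this interval
\[
b''=\frac1{4b^3}+O(\eps^3)>0,\qquad b'=b_q'+O(\eps).
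\]
Since $T_q\in[\frac{16}5,4]$, it follows that $b'$ has exactly one zero $T=T(q,\eps)$ in $(1,\frac92)$. This zero is simple, so it depends continuously on $(q,\eps)$. Moreover, $T=T_q+O(\eps)$.

Define $F(q,\eps)=U'(T)$. By Proposition \ref{prop limit} and Lemma \ref{lemma taub},
\[
F(q,\eps)=\frac{T_q}6(3-q^2)+O(\eps).
\]
Hence
\begin{equation}\label{F signs}
F(1,\eps)>0>F(2,\eps)\qquad\text{for all }\eps\in(0,\eps_0].
\end{equation}

Since $\mathcal E>0$, there is a unique continuous function $\theta$ with $\theta(0)=0$ such that
\[
\sinh\delta=\sqrt{\mathcal E}\cos\theta,\qquad p=-\sqrt{\mathcal E}\sin\theta .
\]
From $\delta'=2p/U$ and \eqref{eq p}, we compute
\[
\theta'=\frac{p\,(\sinh\delta)'-p'\sinh\delta}{\mathcal E}
=\frac{2\cosh\delta}{U}-\frac{\cos^2\theta}{b^2}-2\beta\sin\theta\cos\theta .
\]
The first term on the right is positive, and it is at least $\eps^{-2}$ on $[0,\eps]$. The other two terms are bounded. So the continuous function $\Theta(q,\eps)=\theta(T)$ satisfies
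\begin{equation}\label{phase}
\Theta(q,\eps)\geq\frac1\eps-C .
\end{equation}

Let $\eps_1\in(0,\eps_0]$ be arbitrary, and choose an integer $k$ with $k\pi>\max_q\Theta(q,\eps_1)$. By \eqref{phase}, there is $\eps_2\in(0,\eps_1)$ such that $\Theta(q,\eps_2)>k\pi$ for all $q$. In view of \eqref{F signs}, Theorem \ref{miranda} applies to $F$ and $\Theta-k\pi$ on $[1,2]\times[\eps_2,\eps_1]$. At a common zero, we have $b'(T)=U'(T)=p(T)=0$. Thus $0$ and $T$ are both turning points, and the solution extends to a $2T$-periodic solution on $\bR$.
\end{proof}

\begin{cor}\label{cor metrics}
The manifold $M=S^1\times\Gamma\backslash G$ admits infinitely many pairwise non-homothetic, real-analytic, time-oriented Lorentzian metrics with $\Ric=-\frac14g$, each of which has a totally geodesic slice $S\cong\Gamma\backslash G$ with induced metric \eqref{h}, where
\begin{equation}\label{order}
x_2<x_0<x_1 .
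\end{equation}
\end{cor}

\begin{proof}
For a solution from Theorem \ref{thm periodic}, formula \eqref{ansatz} defines a real-analytic Lorentzian metric on $(\bR/2T\bZ)\times\Gamma\backslash G$, time-oriented by $E_0$. It satisfies $\Ric=-\frac14g$ by Proposition \ref{prop reduction}. The slice $S=\{\tau=0\}$ is totally geodesic by Lemma \ref{lemma slice}. On $S$ we have $x_2=\eps^2$, while $x_0$ and $x_1$ are close to $4$, and $x_0<x_1$ because $\delta(0)>0$. This gives \eqref{order}.

By \eqref{data}, on $S$ we also have
\[
r_1-r_0=\frac{2\sinh2\delta(0)}{\eps^2}-\frac{2\sinh\delta(0)}{b(0)^2},
\]
which is of order $\eps^{-1/2}$. By Lemma \ref{lemma slice}, the maximum of $R_{abcd}R^{abcd}$ over $M$ tends to infinity as $\eps\to0$. So infinitely many of the metrics are pairwise non-isometric. A homothety between two of them would be an isometry, because they have the same non-zero Einstein constant.
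\end{proof}

\section{Incompleteness of the periodic Einstein metrics}\label{sec incomplete}

We now turn to the geodesics. Let $g$ be one of the metrics of Corollary \ref{cor metrics}, and let $h$ be the induced metric on $S$. Since $S$ is closed and totally geodesic, every maximal geodesic of $(S,h)$ is a maximal geodesic of $(M,g)$. The incompleteness of $h$ is a case of the results of \cite{GL}. We include the short computation, because we need its explicit form.

By \eqref{order}, the numbers
\[
A_0=\frac{x_1-x_2}{x_0},\qquad A_1=\frac{x_0-x_2}{x_1},\qquad A_2=\frac{x_1-x_0}{x_2}
\]
are positive. Put $A=A_0A_1A_2$ and $c_i=\sqrt{A_i/A}$, and substitute $u_i=-c_iv_i$. The Euler equations \eqref{euler} become
\begin{equation}\label{top}
\frac{dv_0}{ds}=v_1v_2,\qquad \frac{dv_1}{ds}=v_0v_2,\qquad \frac{dv_2}{ds}=v_0v_1,
\end{equation}
and the squared length of the velocity is
\begin{equation}\label{length}
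h(u,u)=\frac1A\Big(-(x_1-x_2)v_0^2+(x_0-x_2)v_1^2+(x_1-x_0)v_2^2\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm main}]
The metrics are those of Corollary \ref{cor metrics}. Consider the solutions of \eqref{top} with initial values
\[
(v_0,v_1,v_2)=(2,1,1),\qquad(1,1,1),\qquad(1,2,2).
\]
By \eqref{length}, the corresponding geodesics are timelike, null and spacelike, respectively. In each case, comparison with the equation $dv/ds=v^2$ gives $v_i(s)\geq1/(1-s)$ for $s\geq 0$ in the interval of existence. So the solution blows up at some $s_*\leq1$. The $E_i$ form a global frame on $S$, so the velocity leaves every compact subset of $TM$ as $s\to s_*$. Hence the geodesic is incomplete.

Finally, $(-v_0,-v_1,v_2)$ is also a solution of \eqref{top}. In the causal cases, it gives an incomplete geodesic with the opposite time orientation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm singular}]
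Let $\gamma$ be one of the geodesics above, with velocity $u$. By Lemma \ref{lemma slice}, the unit normal $N$ of $S$ is parallel along $\gamma$, and
\begin{align*}
g(R(u,N)N,u)={}&\frac1A\Big(-(x_1-x_2)r_0v_0^2+(x_0-x_2)r_1v_1^2+(x_1-x_0)r_2v_2^2\Big)\\
&-\frac14h(u,u).
\end{align*}
The quantities $h(u,u)$ and $v_i^2-v_0^2$ are constant along $\gamma$, by \eqref{top}. Also, \eqref{r difference} gives
\begin{multline*}
-(x_1-x_2)r_0+(x_0-x_2)r_1+(x_1-x_0)r_2\\
=(x_0-x_2)(r_1-r_0)+(x_1-x_0)(r_2-r_0)=2A .
\end{multline*}
Therefore
\[
g(R(u,N)N,u)=2v_0^2+\text{constant}.
\]
Since the $v_i^2$ differ by constants, all three of them blow up at $s_*$. So this expression tends to $+\infty$.

If a lift of $\gamma$ could be continued past $s_*$ in a $C^2$ extension of the universal cover, then $N$ would continue along it by parallel transport. The expression above would then be continuous at $s_*$, which is a contradiction.
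\end{proof}

\begin{proof}[Proof of Theorem \ref{thm closed}]
Let $Z=-\sum c_iE_i$. The solution $v_i=1/(1-s)$ of \eqref{top} shows that for every $f\in G$, the curve
\[
\gamma(s)=\Gamma f\exp\big(-\log(1-s)\,Z\big),\qquad s<1,
\]
is a null geodesic of $S$. The geodesic equation at $s=0$ says that $h(Z,Y)=h(Z,[Z,Y])$ for all $Y$, so $1$ is an eigenvalue of $\ad_Z$. Hence the eigenvalues of $\ad_Z$ are $0,\pm1$, and for $\ell>0$ the element $\exp(\ell Z)$ is hyperbolic with translation length $\ell$.

A closed geodesic of $\Sigma$ of length $\ell$ corresponds to a hyperbolic element $\alpha\in\Gamma$ with translation length $\ell$. Two such elements of $\PSL(2,\bR)$ are conjugate, so we can choose $f$ with $\alpha=f\exp(\ell Z)f^{-1}$. In the parameter $z=-\log(1-s)$, the curve $\gamma$ is then $\ell$-periodic, and its projection to $\Sigma$ lies in the free homotopy class of $\alpha$. Its velocity with respect to $s$ is $e^zZ$, which is multiplied by $e^\ell$ after each period.
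\end{proof}

\begin{proof}[Proof of Corollary \ref{cor dim}]
The case $n=4$ is Theorem \ref{thm main}. For $n\geq6$, take a closed hyperbolic manifold $Q$ of dimension $n-4$, which exists by \cite{Borel}, and rescale its metric so that $\Ric=-\frac14g_Q$. Then $M\times Q$ is a closed Lorentzian Einstein manifold, and it contains $M$ as a closed totally geodesic submanifold.
\end{proof}

We finish with the cases that the construction does not reach.

\subsection{The case when \texorpdfstring{$\lambda$}{lambda} is non-negative}
By rescaling, our metrics realize every negative Einstein constant. No other constant is possible for a periodic metric of the form \eqref{ansatz}. Indeed, for a general $\lambda$, the last equation of \eqref{tangential} reads $\dot H+\sum L_i^2=-\lambda$. Integrating over a period gives $\lambda\leq0$. Equality forces $L=0$, so that $h$ would be Ricci-flat. But then \eqref{r} would make each $x_i$ equal to the distance between the other two, which is false for the largest one.

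We do not know whether every closed Lorentzian Einstein manifold with $\lambda\geq0$ is complete. We also have no example in dimension five, where the product construction is unavailable.

\begin{thebibliography}{OOST02}

\bibitem[Bor63]{Borel}
A.~Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology \textbf{2} (1963), 111--122.

\bibitem[BM08]{BM}
S.~Bromberg and A.~Medina, \emph{Geodesically complete Lorentzian metrics on some homogeneous 3 manifolds}, SIGMA \textbf{4} (2008), Paper 088.

\bibitem[Car89]{Carriere}
Y.~Carri\`ere, \emph{Autour de la conjecture de L.~Markus sur les vari\'et\'es affines}, Invent. Math. \textbf{95} (1989), 615--628.

\bibitem[GP09]{GP}
J.~B. Griffiths and J.~Podolsk\'y, \emph{Exact space-times in Einstein's general relativity}, Cambridge University Press, 2009.

\bibitem[GL95]{GL}
M.~Guediri and J.~Lafontaine, \emph{Sur la compl\'etude des vari\'et\'es pseudo-riemanniennes}, J. Geom. Phys. \textbf{15} (1995), 150--158.

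\bibitem[HE73]{HE}
S.~W. Hawking and G.~F.~R. Ellis, \emph{The large scale structure of space-time}, Cambridge University Press, 1973.

\bibitem[Kli96]{Klingler}
B.~Klingler, \emph{Compl\'etude des vari\'et\'es lorentziennes \`a courbure constante}, Math. Ann. \textbf{306} (1996), 353--370.

\bibitem[Kul97]{Kulpa}
W.~Kulpa, \emph{The Poincar\'e--Miranda theorem}, Amer. Math. Monthly \textbf{104} (1997), 545--550.

\bibitem[LS16]{LS}
T.~Leistner and D.~Schliebner, \emph{Completeness of compact Lorentzian manifolds with abelian holonomy}, Math. Ann. \textbf{364} (2016), 1469--1503.

\bibitem[Mar73]{Marsden}
J.~E. Marsden, \emph{On completeness of homogeneous pseudo-Riemannian manifolds}, Indiana Univ. Math. J. \textbf{22} (1973), 1065--1066.

\bibitem[MZ22]{MZ}
L.~Mehidi and A.~Zeghib, \emph{On completeness and dynamics of compact Brinkmann spacetimes}, preprint (2022), arXiv:2205.07243.

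\bibitem[Mil76]{Milnor}
J.~Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. \textbf{21} (1976), 293--329.

\bibitem[Mis69]{Misner}
C.~W. Misner, \emph{Mixmaster universe}, Phys. Rev. Lett. \textbf{22} (1969), 1071--1074.

\bibitem[OOST02]{OOST}
H.~P. de~Oliveira, A.~M. Ozorio~de~Almeida, I.~Dami\~ao Soares, and E.~V. Tonini, \emph{Homoclinic chaos in the dynamics of a general Bianchi type-IX model}, Phys. Rev. D \textbf{65} (2002), 083511.

\bibitem[O'N83]{ONeill}
B.~O'Neill, \emph{Semi-Riemannian geometry with applications to relativity}, Academic Press, 1983.

\bibitem[RS95]{RS}
A.~Romero and M.~S\'anchez, \emph{Completeness of compact Lorentz manifolds admitting a timelike conformal Killing vector field}, Proc. Amer. Math. Soc. \textbf{123} (1995), 2831--2833.

\bibitem[Tau51]{Taub}
A.~H. Taub, \emph{Empty space-times admitting a three parameter group of motions}, Ann. of Math. (2) \textbf{53} (1951), 472--490.

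\end{thebibliography}

\end{document}
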